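\documentclass[a4paper,UKenglish,cleveref,autoref]{lipics-v2021}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[appendix=append,bibliography=common]{apxproof}

\newtheoremrep{theorem}{Theorem}
\newtheoremrep{lemma}[theorem]{Lemma}
\newtheoremrep{proposition}[theorem]{Proposition}
\newtheoremrep{corollary}[theorem]{Corollary}

\newcommand{\dist}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\W}{\mathcal W}
\DeclareMathOperator{\lo}{\mathsf{log}}
\DeclareMathOperator{\be}{\mathsf{beh}}
\DeclareMathOperator{\conv}{\mathsf{conv}}
\DeclareMathOperator{\osc}{\mathsf{osc}}
\DeclareMathOperator{\err}{\mathsf{err}}
\DeclareMathOperator{\rnd}{\mathsf{round}}

\title{Stability and Finite Witnesses for Probabilistic Trace
  Distances: a Dichotomy}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Quantitative automata}
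\keywords{probabilistic automata, trace distance, stability, leaktight
  automata, up-to techniques}
\nolinenumbers

\begin{document}

\maketitle

\begin{abstract}
  We ask when the trace distance of a probabilistic automaton, the
  least solution of a fixpoint equation on an infinite determinized
  state space, is robust and can be bounded by finite means. Our main
  result answers the stability problem that goes back to Rabin (1963).
  Small changes to the non-zero transition probabilities have a
  uniformly small effect on all words if and only if the automaton is
  \emph{leaktight}, a decidable property of its transition graph known
  from the value~$1$ problem. In the leaktight case the effect is
  Lipschitz in the size of the change. In every other case, almost
  every change, however small, moves some state by at least~$1/2$. The
  same condition characterizes the automata whose determinization can
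  be approximated by finite automata. We also show that in a leaktight
  automaton every strict upper bound on a trace distance has a finite
  coinductive witness. Hence distances and values of leaktight
  automata can be computed to any precision.
\end{abstract}

\section{Introduction}

Behavioural metrics are meant to be a robust substitute for
behavioural equivalences: transition probabilities are rarely known
exactly, and similar systems should be at a small distance. For
linear-time semantics, Beohar et al.~\cite{BGKMFSW} derive such
metrics from modal logics and characterize them by fixpoint equations
on a determinized coalgebra. Their motivation is algorithmic, and they
propose to bound distances by finite witnesses even when the
determinized state space is infinite. For probabilistic automata, one
of their case studies, D'Angelo et al.~\cite{DAngelo} have since
provided a sound up-to technique. However, no such method can always
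succeed, since this trace distance cannot be approximated by any
algorithm~\cite{CondonLipton,MHC}. Nor is the distance always robust.

There are several senses in which a probabilistic automaton may
nevertheless be well behaved: (i)~\emph{stability:} a small change of
its non-zero transition probabilities yields an automaton at a small
trace distance; (ii)~\emph{rounding:} formulas of any depth can be
evaluated accurately at a fixed finite precision;
(iii)~\emph{determinization:} its infinite determinization can be
replaced by a finite one, up to an arbitrarily small error;
(iv)~\emph{absence of leaks:} no family of words lets probability seep
from one almost closed set of states into another at a vanishing rate.

Question~(i) is as old as the model. Rabin~\cite{Rabin} proved
stability for automata whose transition probabilities are all
positive, reported a counterexample of Kesten for general automata,
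and left open how far stability extends (see also~\cite{Paz}).
Property~(iii) is known for some subclasses~\cite{CSV}. Condition~(iv)
defines the \emph{leaktight} automata of Fijalkow, Gimbert, Kelmendi
and Oualhadj~\cite{FGKO}. These were introduced to decide a
qualitative question, namely whether there are words accepted with
probability arbitrarily close to~$1$.

We prove that \emph{all four conditions are equivalent}. In particular,
stability depends only on the transition graph and is decidable.

More concretely, let $M$ and $M'$ be two choices of probabilities on
the same transition graph, and let $D(M,M')$ be the largest trace
distance between the two copies of a state, over all payoff functions.
If the graph is leaktight, then $D(M,M')$ is locally bounded by a
constant times the difference of the probabilities. Otherwise,
$D(M,M')\ge 1/2$ for \emph{every} $M$ and \emph{almost every}~$M'$.
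The main difficulty in the second statement is that the rate of a given
leak need not react to the perturbation. We show that some leak always
has a rate governed by Perron roots of fixed words, and that such a
rate is nowhere locally constant.

The positive half of the dichotomy gives a completeness theorem for
finite witnesses. We iterate the logic function of~\cite{BGKMFSW} while
rounding to a grid. This always yields a sound upper bound, and for
leaktight automata the bounds converge to the trace distance at an
explicit rate. To our knowledge, neither trace distances nor values of
leaktight automata were known to be approximable.

\smallskip

\noindent\emph{Roadmap.} \cref{sec:prelim} fixes the notions used
above, and \cref{sec:results} defines leaks and states the results.
Leaktight automata are treated in \cref{sec:leaktight}, all others in
\cref{sec:leaky}. \cref{sec:examples} works through an example of each
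kind, and \cref{sec:conclusion} discusses related work and open
problems. All proofs are given in full in the appendix.

\section{Preliminaries}
\label{sec:prelim}

We fix a finite alphabet $\Sigma$ and a set $X$ of $n$ states. We write
$RS$ for the composite of relations on $X$ (first $R$, then $S$) and
$R^*$ for the reflexive-transitive closure. A relation is \emph{total}
if every state has a successor. The \emph{support} of a matrix is the
relation formed by its non-zero entries. We use basic Perron-Frobenius
theory~\cite{Seneta}.

\subsection{Probabilistic Automata, Trace Distances and Witnesses}

A \emph{transition graph} is a family $G=(G_a)_{a\in\Sigma}$ of total
relations on $X$. A \emph{weighting} of $G$ is a family
$M=(M_a)_{a\in\Sigma}$ of stochastic matrices such that $M_a$ has
support~$G_a$. The set $\W(G)$ of weightings is a product of open
simplices, and ``almost all'' refers to Lebesgue measure on its affine
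hull. For $w=a_1\cdots a_k$ we put $M_w=M_{a_1}\cdots M_{a_k}$.
Distributions $\mu\in\dist X$ are row vectors, and \emph{predicates}
$q\in[0,1]^X$ are column vectors.

A \emph{probabilistic automaton} consists of a weighting $M$ and a
predicate $\eta$, the \emph{payoff}. In the logic of~\cite{BGKMFSW},
the formula $[a_1]\cdots[a_k]*$ denotes $M_{a_1\cdots a_k}\eta$. For a
set $S$ of predicates and a pseudometric $e$ on $\dist X$, put
\begin{align*}
  \alpha(S)(\mu,\nu) &= \sup\nolimits_{q\in S}|\mu q-\nu q|,\\
  \lo(S) &= \{\eta\}\cup\{M_aq\mid a\in\Sigma,\ q\in S\},\\
  \be(e)(\mu,\nu) &= \max\{|\mu\eta-\nu\eta|,\
     \max\nolimits_{a\in\Sigma} e(\mu M_a,\nu M_a)\}.
\end{align*}
Then $\alpha\circ\lo=\be\circ\alpha$, so
$\be^k(0)=\alpha(\{M_w\eta\mid |w|<k\})$. The \emph{trace distance}
$d=\alpha(\{M_w\eta\mid w\in\Sigma^*\})$ is the least fixpoint of $\be$
in the usual order of the reals. Fixpoint iteration gives lower bounds
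on~$d$. Upper bounds come from reasoning up to convex hulls.

\begin{definition}
  A \emph{finite witness} is a finite set $S$ of predicates with
  $\lo(S)\subseteq\conv(S)$.
\end{definition}

\begin{lemmarep}
  \label{lem:sound}
  If $S$ is a finite witness, then $d\le\alpha(S)$.
\end{lemmarep}

\begin{proof}
  The set $\conv(S)$ contains $\eta$ and, by linearity, is closed under
  every $M_a$. So it contains every $M_w\eta$, and
  $d\le\alpha(\conv(S))=\alpha(S)$.
\end{proof}

\begin{example}
  Take one letter and states $x,x',z$ with payoffs $1,1,0$. The states
  $x$ and $x'$ loop with probability $1/2$ and $1/4$, respectively, and
  otherwise move to the sink~$z$. The formulas denote the infinitely
  many predicates $(2^{-k},4^{-k},0)$. The finite witness
  $\{(1,1,0),(\frac12,\frac14,0),(\frac14,0,0),(0,0,0)\}$ shows that
  $x$ and $x'$ have distance at most $1/4$.
\end{example}

\subsection{Perturbations and Rounding}

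For stochastic matrices $P,Q$ let
$\|P-Q\|=\max_{q\in[0,1]^X}\|Pq-Qq\|_\infty$. The maximum is attained
at an indicator function, and it is the largest total variation
distance between corresponding rows. We have
$\|PQ-P'Q'\|\le\|P-P'\|+\|Q-Q'\|$. For $M,M'\in\W(G)$ put
\[
  \delta(M,M')=\max_{a\in\Sigma}\|M_a-M'_a\|,\qquad
  D(M,M')=\sup_{w\in\Sigma^*}\|M_w-M'_w\|.
\]
Thus $D(M,M')$ is the largest trace distance between the two copies of
a state in the disjoint union of $M$ and $M'$, where both copies carry
the same, arbitrary payoff.

To model inexact evaluation, call a predicate $q'$ a
\emph{$\delta$-step} for the letter $a$ from $q$ if
\[
  \|q'-M_aq\|_\infty\le\delta\quad\text{and}\quad
  \min_{y:\,G_a(x,y)}q(y)\le q'(x)\le\max_{y:\,G_a(x,y)}q(y)
  \quad\text{for all }x.
\]
A \emph{$\delta$-evaluation} of $w=a_1\cdots a_k$ at $q$ is a predicate
$q'$ obtained from $q$ by successive $\delta$-steps for
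$a_k,\dots,a_1$. By induction it obeys the \emph{maximum principle}:
$q'(x)$ lies between the least and the greatest value of $q$ on
$\{y\mid M_w(x,y)>0\}$. Let $\err_M(\delta)$ be the supremum of
$\|q'-M_wq\|_\infty$ over all $w$, $q$ and all such $q'$.

\begin{definition}
  A weighting $M\in\W(G)$
  \begin{enumerate}
  \item is \emph{stable} if $D(M,M')\to0$ as $M'\to M$ within $\W(G)$;
  \item \emph{tolerates rounding} if $\err_M(\delta)\to0$ as
    $\delta\to0$;
  \item is \emph{approximately determinizable} if for every
    $\varepsilon>0$ there is a finite partition of $\Sigma^*$ into
    regular languages of diameter at most $\varepsilon$. Here the
    \emph{diameter} of $L\subseteq\Sigma^*$ is
    $\sup_{w,w'\in L}\|M_w-M_{w'}\|$.
  \end{enumerate}
\end{definition}

The last condition says that deterministic finite automata with outputs
can compute $w\mapsto M_w$ up to any uniform error. Perturbations are
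required to keep the transition graph. Without this requirement, even
the identity matrix on two states would be unstable.

\subsection{Idempotent Relations and Factorization Trees}
\label{sec:idempotents}

Let $U$ be a total relation with $UU=U$. A state $y$ is
\emph{$U$-recurrent} if $U(y,z)$ implies $U(z,y)$ for all $z$. The
recurrent states are those in the bottom strongly connected components
of $U$, which we call the \emph{classes} of $U$. As $U$ is total and
transitive, any two states of a class (equal or not) are related, every
state has a recurrent successor, and the successors of a state include
the whole class of each recurrent successor. We define
\[
  U^\sharp=\{(x,y)\in U\mid y\text{ is $U$-recurrent}\}.
\]
By these facts $U^\sharp$ is total and idempotent, and
$UU^\sharp=U^\sharp U=U^\sharp$. We fix a number $\omega\ge1$ such that
$R^\omega$ is idempotent for every relation $R$ on $X$.

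\begin{theorem}[Factorization forests~\cite{Simon90,Kufleitner}]
  \label{thm:simon}
  Every non-empty sequence over a finite semigroup $T$ is the sequence
  of leaf labels of an ordered tree of height at most $3|T|$ with the
  following properties. Every inner node is labelled by the product of
  the labels of its children. It has either two children, or at least
  three children that all carry the same idempotent.
\end{theorem}

\section{Leaks and Stability: the Main Results}
\label{sec:results}

We recall the algebraic description of leaks from~\cite{FGKO}.
\emph{Expressions} are given by
\[
  t ::= a\ \mid\ tt\ \mid\ t^\sharp\qquad(a\in\Sigma),
\]
and $t^\omega$ abbreviates the $\omega$-fold product. Each expression
denotes a pair of total relations $U_t\subseteq B_t$:
\[
  (U_a,B_a)=(G_a,G_a),\quad
  (U_{st},B_{st})=(U_sU_t,B_sB_t),\quad
  (U_{t^\sharp},B_{t^\sharp})=((U_t^\omega)^\sharp,B_t^\omega).
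\]
Intuitively, $t^\sharp$ repeats $t$ many times, $B_t$ records the moves
that are possible, and $U_t$ records those whose probability does not
vanish. These pairs form a semigroup $\E$ with at most $3^{n^2}$
elements, the \emph{extended Markov monoid} without its unit. With
every idempotent $e=(U,B)$, it contains $e^\sharp=(U^\sharp,B)$.

\begin{definition}[\cite{FGKO}]
  A \emph{leak} is an idempotent $(U,B)\in\E$ such that $B(r,r')$ holds
  for some $U$-recurrent states $r,r'$ in different classes. The graph
  $G$ is \emph{leaktight} if $\E$ contains no leak.
\end{definition}

Since $\E$ is finite, this is decidable, in fact in polynomial
space~\cite{FGKO}.

\begin{theoremrep}[Dichotomy]
  \label{thm:main}
  For every transition graph $G$ and every $M\in\W(G)$, the following
  are equivalent.
  \begin{enumerate}
  \item $G$ is leaktight.
  \item $M$ is stable.
  \item There is $L$ such that $D(M,M')\le L\cdot\delta(M,M')$ for all
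    $M'\in\W(G)$ near $M$.
  \item $M$ tolerates rounding.
  \item $M$ is approximately determinizable.
  \end{enumerate}
  If these conditions fail, then $D(M,M')\ge1/2$ for almost all
  $M'\in\W(G)$, and every finite partition of $\Sigma^*$ into regular
  languages has a block of diameter at least $1/2$.
\end{theoremrep}

\begin{proof}
  We assemble the results of \cref{sec:leaktight,sec:leaky}. The
  implication $1\Rightarrow3$ is \cref{prop:lipschitz}, with $p$ half
  the least positive entry of $M$, and $3\Rightarrow2$ is trivial. The
  implication $1\Rightarrow4$ is \cref{prop:rounding}, and
  $4\Rightarrow5$ is \cref{lem:partition}. If $G$ is not leaktight,
  then \cref{thm:unstable,prop:no-partition} give the last sentence of
  the statement. It contradicts~5. It also contradicts~2, because a set
  of full measure is dense in $\W(G)$.
\end{proof}

Our quantitative statements use two constants. Given a lower bound
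$p\in(0,1]$ on the positive transition probabilities, put
\[
  H=|\E|\,(3|\E|+2),\qquad \pi=p^{2^H}.
\]

\begin{theoremrep}[Completeness of finite witnesses]
  \label{thm:witness}
  Let $G$ be leaktight, let all positive entries of $M\in\W(G)$ be at
  least $p$, and let $\eta$ be any payoff.
  \begin{enumerate}
  \item For every $N\ge2$ there is a finite witness
    $S_N\subseteq\{0,\frac1N,\dots,1\}^X$ such that
    \[
      d\le\alpha(S_N)\le d+\frac4N\,
      \big(4\lceil\pi^{-1}\ln N\rceil\big)^H .
    \]
    In particular, every true inequality $d(\mu,\nu)<\theta$ is proved
    by a finite witness.
  \item For all integers $K\ge1$ and $k>(2K)^H$ we have
    $\be^k(0)\le d\le\be^k(0)+2(4K)^H(1-\pi)^K$.
  \end{enumerate}
\end{theoremrep}

\begin{proof}
  1. Take the set $S_N$ of \cref{sec:grid}. It is a finite witness, so
  $d\le\alpha(S_N)$ by \cref{lem:sound}. Each $q'\in S_N$ is a
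  $(1/N)$-evaluation of some word $w$ at some $q\in\rnd_N(\eta)$. Hence
  $\|q'-M_w\eta\|_\infty\le\err_M(1/N)+1/N$, and therefore
  $\alpha(S_N)\le d+2\err_M(1/N)+2/N$. Now apply \cref{prop:rounding}.

  2. For every $w$, \cref{prop:short} gives a word $w'$ with $|w'|<k$
  and $\|M_w\eta-M_{w'}\eta\|_\infty\le(4K)^H(1-\pi)^K$. The claim
  follows since $\be^k(0)=\alpha(\{M_{w'}\eta\mid|w'|<k\})$.
\end{proof}

\begin{corollaryrep}
  \label{cor:algorithms}
  Given a leaktight automaton and distributions $\mu,\nu$, all with
  rational entries, the following can be computed to any prescribed
  precision:
  \begin{enumerate}
  \item the trace distance $d(\mu,\nu)$;
  \item the value $\sup_w\mu M_w\eta$;
  \item the long-run value
    $\sup_{a_1a_2\cdots}\liminf_k\frac1k\sum_{i\le k}
    \mu M_{a_1\cdots a_i}\eta$.
  \end{enumerate}
  For a fixed automaton, precision $\varepsilon$ in the first item
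  takes time $\varepsilon^{-n}\cdot\mathrm{polylog}(1/\varepsilon)$.
\end{corollaryrep}

\begin{proof}
  The constants $H$ and $\pi$ are computable. The set $S_N$ is found by
  exploring a graph with at most $(N+1)^n$ vertices and out-degree at
  most $2^n|\Sigma|$. By \cref{thm:witness}, for a fixed automaton it
  suffices to take
  $N=\varepsilon^{-1}\,\mathrm{polylog}(1/\varepsilon)$.

  By \cref{prop:rounding,lem:partition} we can construct a finite
  partition of $\Sigma^*$ into regular languages of diameter at most
  $\varepsilon$, and a deterministic finite automaton whose state
  determines the block of the word read. Label each reachable state by
  $\mu M_u\eta$, for some word $u$ leading to it. The label reached by
  any word $w$ is then within $\varepsilon$ of $\mu M_w\eta$. So the
  largest label approximates the value, and the largest mean label of a
  reachable cycle approximates the long-run value.
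\end{proof}

\begin{remark}
  Rabin phrased stability in terms of cut-point languages. Suppose that
  $|\mu M_w\eta-\theta|\ge\gamma>0$ for all $w$. If $G$ is leaktight,
  \cref{thm:main} shows that for all $M'\in\W(G)$ near $M$, the
  cut-point $\theta$ remains isolated and the language
  $\{w\mid\mu M'_w\eta>\theta\}$ remains the same.
\end{remark}

\section{Finite Witnesses for Leaktight Automata}
\label{sec:leaktight}

Throughout this section $G$ is leaktight, except where stated
otherwise, and all weightings have positive entries at least~$p$. We
parse each word into a tree of bounded height, and show that a node
with many children forgets all but its first and last few.

\subsection{Setting up Decomposition Trees}

A \emph{decomposition tree} is an ordered tree labelled in $\E$ with two
kinds of inner nodes. A \emph{product node} has two children and is
labelled by the product of their labels. An \emph{iteration node} has at
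least two children, all labelled by the same idempotent $e$, and is
labelled $e^\sharp$. It is a tree \emph{for} a sequence over $\E$ if its
leaves spell that sequence. We identify a letter $a$ with
$(G_a,G_a)$. Leaves have height~$0$.

The three lemmas of this subsection adapt arguments of
Simon~\cite{Simon94} and Fijalkow et al.~\cite{FGKO}. We prove them in
the form we need.

\begin{lemmarep}
  \label{lem:tree}
  Every non-empty word has a decomposition tree of height at most $H$.
\end{lemmarep}

\begin{proof}
  Let $\E^1$ be $\E$ with a unit adjoined. Write $s\le t$ if
  $s\in\E^1t\E^1$, and $s<t$ if moreover $t\not\le s$. The \emph{depth}
  of $s$ is the largest $j$ for which there is a chain
  $s<s_1<\dots<s_j$. It is less than $|\E|$, and a product is at least
  as deep as each factor.

  Let $e$ be idempotent and $f=e^\sharp\ne e$. We claim that $f<e$. We
  have $ef=fe=f$, so $f\le e$. Suppose that $e=ufv$ with $u,v\in\E^1$.
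  Then $e=ue(fv)$, so $e=u^ke(fv)^k$ for all $k\ge1$. Choosing $k$ with
  $(fv)^k$ idempotent gives $e=e(fv)^k=(fv)^k$. Hence $fe=e$, which
  contradicts $fe=f$.

  Now let $\sigma$ be a non-empty sequence of elements of depth at
  least $j$. Call a factor of $\sigma$ \emph{deep} if it has a
  decomposition tree of height at most $3|\E|$ whose root has depth
  greater than~$j$. Consider a non-empty factor of $\sigma$ containing
  no deep factor, and its tree from \cref{thm:simon}. Suppose that some
  node with at least three children has a label $e\ne e^\sharp$, and
  take a lowest such node. The subtrees of its children are
  decomposition trees, so relabelling the node by $e^\sharp$ exhibits a
  deep factor. This is a contradiction, so the tree is itself a
  decomposition tree.

  In particular, if $\sigma$ has no deep factor, then it has a
  decomposition tree of height at most $3|\E|$. Otherwise, choose a
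  maximal family of disjoint deep factors $\tau_1,\dots,\tau_k$ and
  write $\sigma=\sigma_0\tau_1\sigma_1\cdots\tau_k\sigma_k$. No
  $\sigma_i$ contains a deep factor. Using product nodes, we obtain
  decomposition trees of height at most $3|\E|+2$ for
  $\sigma_0\tau_1\sigma_1,\ \tau_2\sigma_2,\ \dots,\ \tau_k\sigma_k$,
  all with roots of depth at least $j+1$. We continue with the sequence
  of these root labels. Starting from $j=0$, the process ends after at
  most $|\E|$ rounds, and stacking the trees gives the claim.
\end{proof}

Let $(U,B)\in\E$ be idempotent. The \emph{basin} of a class $C$ of $U$
is the set of $B$-successors of states in $C$. The next lemma is the
only place in this section where the absence of leaks enters.

\begin{lemmarep}
  \label{lem:basin}
  The basin $R$ of a class $C$ contains $C$ and is closed under $B$.
  Moreover, $U(x,y)$ holds for all $x\in R$ and $y\in C$.
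\end{lemmarep}

\begin{proof}
  The first sentence holds because $U\subseteq B$ and $B$ is
  transitive. Let $x\in R$ and let $z$ be a recurrent $U$-successor of
  $x$. Then $z\in R$, so $B(r,z)$ for some $r\in C$. Since $(U,B)$ is
  not a leak, $z\in C$. So every state of $C$ is a $U$-successor
  of~$x$.
\end{proof}

\begin{lemmarep}
  \label{lem:lower}
  Let $w$ have a decomposition tree of height at most $h$ with root
  label $(U,B)$. Then $M_w$ has support $B$, and
  $M_w(x,y)\ge p^{2^h}$ whenever $U(x,y)$.
\end{lemmarep}

\begin{proof}
  We use induction on $h$. Leaves and product nodes are immediate.
  Consider an iteration node of height at most $h+1$ whose $k\ge2$
  children are labelled $(U,B)$ and have matrices $P_1,\dots,P_k$. The
  support of their product is $B^k=B$. Let $U^\sharp(x,y)$, and let $R$
  be the basin of the class of $y$. The matrix $P_1$ leads from $x$ to
  $y\in R$ with probability at least $p^{2^h}$. By \cref{lem:basin},
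  the matrices $P_2,\dots,P_{k-1}$ keep the run in $R$, and $P_k$ leads
  from every state of $R$ to $y$ with probability at least $p^{2^h}$.
\end{proof}

\subsection{Controlling the Error}

For $R\subseteq X$, write $\osc_R(q)=\max_Rq-\min_Rq$.

\begin{lemmarep}[Forgetting]
  \label{lem:forget}
  Let $(U,B)\in\E$ be idempotent, and let $Z$ be the union of its
  basins. Let $P_1,\dots,P_k$ be stochastic matrices with support $B$
  whose entries on $U$ are at least $\pi$. Then for every basin $R$,
  every predicate $q$ and every $f\in\mathbb R^X$,
  \[
    \osc_R(P_1\cdots P_kq)\le(1-\pi)^k,\qquad
    \|P_1\cdots P_kf\|_\infty\le\max\nolimits_Z|f|+(1-\pi)^k\|f\|_\infty .
  \]
\end{lemmarep}

\begin{proof}
  Let $R$ be the basin of $C$ and fix $y\in C$. By \cref{lem:basin},
  for every $x\in R$ the number $(P_iq)(x)$ equals $\pi q(y)$ plus
  $1-\pi$ times a convex combination of values of $q$ on $R$. So
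  $\osc_R(P_iq)\le(1-\pi)\osc_R(q)$, which gives the first inequality.

  Every state has a recurrent $U$-successor. So each step enters $Z$
  with probability at least $\pi$, and $Z$ is never left. After $k$
  steps the run is outside $Z$ with probability at most $(1-\pi)^k$,
  which gives the second inequality.
\end{proof}

By \cref{lem:lower}, the forgetting lemma applies to the children of
every iteration node in a tree of height at most $H$. We draw three
consequences.

\begin{propositionrep}
  \label{prop:lipschitz}
  For all $M,M'\in\W(G)$ with positive entries at least $p$, we have
  $D(M,M')\le(2/\pi)^H\,\delta(M,M')$.
\end{propositionrep}

\begin{proof}
  We show by induction on $h\le H$ that
  $\|M_w-M'_w\|\le\Delta_h:=(2/\pi)^h\delta(M,M')$ if $w$ has a
  decomposition tree of height at most $h$. By \cref{lem:tree} this
  suffices. Leaves and product nodes are immediate.

  At an iteration node of height at most $h+1$, let $P_1,\dots,P_k$ and
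  $P'_1,\dots,P'_k$ be the matrices of the children under $M$ and $M'$.
  For a predicate $q$, put $q_i=P'_{i+1}\cdots P'_kq$ and
  $f_i=(P_i-P'_i)q_i$. Then
  \[
    M_wq-M'_wq=\sum_{i=1}^kP_1\cdots P_{i-1}f_i ,
  \]
  and $\|f_i\|_\infty\le\Delta_h$. If $x$ lies in a basin $R$, then the
  $x$-th rows of $P_i$ and $P'_i$ are both distributions on $R$. Hence
  $|f_i(x)|\le\Delta_h\osc_R(q_i)\le\Delta_h(1-\pi)^{k-i}$ by
  \cref{lem:forget}. By the same lemma, the $i$-th summand has norm at
  most $\Delta_h((1-\pi)^{k-i}+(1-\pi)^{i-1})$. The sum is therefore at
  most $2\Delta_h/\pi=\Delta_{h+1}$.
\end{proof}

Rounding errors, unlike perturbations, are not proportional to the
oscillation, so they cannot be summed in this way. Here the maximum
principle takes over.

\begin{propositionrep}
  \label{prop:rounding}
  For $0<\delta\le1/2$ we have
  $\err_M(\delta)\le\big(4\lceil\pi^{-1}\ln(1/\delta)\rceil\big)^H\delta$.
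\end{propositionrep}

\begin{proof}
  Put $K=\lceil\pi^{-1}\ln(1/\delta)\rceil\ge1$, so that
  $(1-\pi)^K\le\delta$. We show by induction on $h\le H$ that the error
  of every $\delta$-evaluation of a word with a tree of height at most
  $h$ is at most $\Delta_h:=(4K)^h\delta$. This is clear for leaves.

  Let $w$ have a tree of height at most $h+1$. Stochastic matrices do
  not increase $\|\cdot\|_\infty$, so the errors made on consecutive
  factors add up. Thus a root with at most $2K$ children has error at
  most $2K\Delta_h\le\Delta_{h+1}$.

  Otherwise the root is an iteration node, with children labelled
  $(U,B)$. Write $w=uvu'$, where $u$ comprises the first $K$ children
  and $u'$ the last $K$. In a $\delta$-evaluation of $w$ at $q$, let
  $f$, $g$ and $q'$ be the predicates obtained after processing $u'$,
  $vu'$ and $w$. Let $\bar f=M_{u'}q$ and $\bar g=M_v\bar f$ be the
  exact counterparts of the first two. We have
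  $\|f-\bar f\|_\infty\le K\Delta_h$ and
  $\|q'-M_ug\|_\infty\le K\Delta_h$.

  Let $R$ be a basin. By \cref{lem:forget}, the values of $\bar f$ on
  $R$ lie in an interval $I$ of length at most $\delta$. So the values
  of $f$ on $R$ are within $K\Delta_h$ of $I$. The support of $M_v$ is
  $B$, under which $R$ is closed. By the maximum principle, the values
  of $\bar g$ on $R$ lie in $I$, and those of $g$ are within
  $K\Delta_h$ of $I$. Thus $|g-\bar g|\le K\Delta_h+\delta$ on every
  basin, while $|g-\bar g|\le1$ everywhere. \cref{lem:forget} yields
  $\|M_u(g-\bar g)\|_\infty\le K\Delta_h+2\delta$. As $M_u\bar g=M_wq$,
  the total error is at most $2K\Delta_h+2\delta\le\Delta_{h+1}$.
\end{proof}

\begin{propositionrep}
  \label{prop:short}
  For every integer $K\ge1$ and every word $w$ there is a word $w'$
  with $|w'|\le(2K)^H$ and $\|M_w-M_{w'}\|\le(4K)^H(1-\pi)^K$.
\end{propositionrep}

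\begin{proof}
  Put $\theta=(1-\pi)^K$. We show by induction that for trees of height
  at most $h\le H$ one can achieve length $(2K)^h$ and error
  $(4K)^h\theta$. This is clear for leaves.

  If the root has more than $2K$ children, write $w=uvu'$ as in the
  previous proof. For any predicate $q$ and basin $R$, the values of
  $M_{u'}q$ and $M_{vu'}q$ on $R$ lie in a common interval of length at
  most $\theta$. So $\|M_w-M_{uu'}\|\le2\theta$ by \cref{lem:forget},
  and we delete $v$. In every case at most $2K$ children remain, and we
  shorten each by the induction hypothesis. The resulting word has
  length at most $(2K)^{h+1}$, and the error is at most
  $2\theta+2K(4K)^h\theta\le(4K)^{h+1}\theta$.
\end{proof}

\subsection{Towards a Finite Logic Function}
\label{sec:grid}

The constructions in this subsection work for every transition graph.
For a predicate $q$, let $\rnd_N(q)$ be the set of all $q'$ with
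$q'(x)\in\{\lfloor Nq(x)\rfloor/N,\lceil Nq(x)\rceil/N\}$ for all $x$.
These are the corners of a box containing $q$, so
$q\in\conv(\rnd_N(q))$. We define $S_N$ as the least fixpoint of the
\emph{rounded logic function}
\[
  S\ \mapsto\ \bigcup\nolimits_{q\in\lo(S)}\rnd_N(q)
\]
on subsets of the finite grid $\{0,\frac1N,\dots,1\}^X$. Then
$\lo(S_N)\subseteq\conv(S_N)$, so $S_N$ is a finite witness.

If $q$ lies on the grid, then every element of $\rnd_N(M_aq)$ is a
$(1/N)$-step from $q$. Indeed, $(M_aq)(x)$ lies between the least and
the greatest value of $q$ on the successors of $x$. Both are grid
values, so rounding cannot cross them. Hence every element of $S_N$ is
a $(1/N)$-evaluation of some word at an element of $\rnd_N(\eta)$.
Together with \cref{prop:rounding}, this is what drives
\cref{thm:witness}. The same observation yields finite determinizations.

\begin{lemmarep}
  \label{lem:partition}
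  For every weighting $M$ and every $N\ge1$, there is a finite
  partition of $\Sigma^*$ into regular languages of diameter at most
  $2\err_M(1/N)$. It is computable if $M$ is rational.
\end{lemmarep}

\begin{proof}
  For $Y\subseteq X$, let $q_Y(w)$ be the $(1/N)$-evaluation of $w$ at
  the indicator function of $Y$ that always rounds down to the grid.
  The map $w\mapsto(q_Y(w))_{Y\subseteq X}$ is computed by a
  deterministic finite automaton reading $w$ from right to left. So its
  finitely many fibres are regular. If $w,w'$ lie in the same fibre,
  then $|M_w(x,Y)-M_{w'}(x,Y)|\le2\err_M(1/N)$ for all $x$ and $Y$.
\end{proof}

\section{Instability in the Presence of Leaks}
\label{sec:leaky}

We now let $G$ be arbitrary. The plan is to make two weightings leak at
different speeds, and to repeat the leaking word until only one of them
has drained. An arbitrary leak is not good enough for this. By nesting
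iterations, an automaton can use von Neumann's trick~\cite{vonNeumann}
to produce almost fair coin flips from a coin of any bias. A leak
driven by such flips has a rate that is insensitive to the weighting.
We therefore iterate so that innermost iterations are the only source
of errors on the exponential scale, and then show that some leak
remains visible on that scale.

\subsection{Exponential Rates}

An iteration $s^\sharp$ is \emph{inner} if $s$ contains no $\sharp$, and
\emph{outer} otherwise. For $m\ge1$ we define words $t(m)$ by $a(m)=a$,
$(st)(m)=s(m)t(m)$ and
\[
  s^\sharp(m)=
  \begin{cases}
    s(m)^{\omega m} & \text{if $s^\sharp$ is inner},\\
    s(m)^{\omega m^2} & \text{if $s^\sharp$ is outer}.
  \end{cases}
\]
The support of $M_{t(m)}$ is $B_t$. A third relation $F_t$ will describe
the entries that decay at most exponentially in $m$. We put $F_a=G_a$
and $F_{st}=F_sF_t$. For an inner iteration we put
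$F_{s^\sharp}=B_s^\omega$. For an outer iteration we put
\[
  F_{s^\sharp}=\{(x,y)\mid (F_s^\omega)^*(x,z)\text{ and }
  (F_s^\omega)^*(z,y)\text{ for some $U_s^\omega$-recurrent }z\}.
\]
By induction, $U_t\subseteq F_t$.

Let $v$ be a non-empty word. A \emph{loop} of $v$ is a strongly
connected component $Y$ of the idempotent relation $B_v^\omega$ that
contains an edge. The restriction of $M_v^\omega$ to $Y$ is a strictly
positive matrix, and we write $\rho_{v,Y}(M)$ for its Perron root. This
root is $1$ if $Y$ is a class of $B_v^\omega$. Otherwise it lies in
$(0,1)$ and we call $Y$ \emph{transient}. A \emph{rate function} is a
non-empty finite sum of functions $-\ln\rho_{v,Y}$, for words $v$ and
transient loops $Y$ of $v$. It maps $\W(G)$ to $(0,\infty)$.

\begin{lemmarep}
  \label{lem:level}
  Every level set of a rate function has measure zero in $\W(G)$.
\end{lemmarep}

\begin{proof}
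  The Perron root of a positive matrix is a simple eigenvalue, so each
  $\rho_{v,Y}$ is real-analytic on $\W(G)$. Being a spectral radius, it
  extends continuously to the closure of $\W(G)$. This closure contains
  a family $M^0$ of $0/1$-matrices, obtained by choosing one successor
  for each state and letter. The restriction of $(M^0_v)^\omega$ to $Y$
  is a $0/1$-matrix with at most one $1$ in each row, so its spectral
  radius is $0$ or $1$.

  If $\phi$ is a rate function, then $e^{-\phi}$ is a product of
  functions $\rho_{v,Y}$. It takes values in $(0,1)$ on $\W(G)$ but
  tends to $0$ or $1$ at $M^0$, so it is not constant. The level sets of
  a non-constant real-analytic function on a connected open set have
  measure zero.
\end{proof}

A path in $X$ is \emph{simple} if it repeats no state. The empty path
counts as a simple path from $x$ to $x$. The \emph{$P$-weight} of a path
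is the product of the entries of $P$ along it.

\begin{lemmarep}
  \label{lem:simple}
  For a stochastic matrix $P$ and $k\ge0$, the entry $P^k(x,y)$ is at
  most $(k+1)^n$ times the sum of the $P$-weights of the simple paths
  from $x$ to $y$.
\end{lemmarep}

\begin{proof}
  Cut a walk from $x_0=x$ to $y$ at its last visit to $x_0$, let $x_1$
  be the next state, cut at the last visit to $x_1$, and so on. This
  presents the walk as a simple path $x_0,\dots,x_j$ with a closed walk
  inserted at each $x_i$. For a fixed simple path, there are at most
  $(k+1)^n$ choices for the lengths of the closed walks. The closed
  walks at $x_i$ of any given length have total weight at most~$1$.
\end{proof}

We adopt the conventions $\min\emptyset=\infty$ and $\ln0=-\infty$.

\begin{propositionrep}
  \label{prop:rates}
  For every expression $t$ and all $x,y\in X$ there is a finite set
  $\Phi_t(x,y)$, each of whose elements is a rate function or the
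  constant $0$, with the following properties.
  \begin{enumerate}
  \item $\Phi_t(x,y)\ne\emptyset$ iff $F_t(x,y)$, and
    $0\in\Phi_t(x,y)$ iff $U_t(x,y)$.
  \item For every $M\in\W(G)$,
    \[
      \lim_{m\to\infty}-\tfrac1m\ln M_{t(m)}(x,y)
      =\ell_t^M(x,y):=\min\nolimits_{\phi\in\Phi_t(x,y)}\phi(M).
    \]
  \item For every $M\in\W(G)$ there is $c\in(0,1)$ such that for all
    large $m$, the entries of $M_{t(m)}$ are at least $c$ on $U_t$ and
    at most $e^{-cm}$ outside $U_t$.
  \end{enumerate}
\end{propositionrep}

\begin{proof}
  We use induction on $t$. The upper bound in item~3 follows from
  items~1 and~2, since rate functions are positive.

  \emph{Letters and products.} For a letter take $\{0\}$ or
  $\emptyset$. For a product take
  $\Phi_{st}(x,y)=\{\phi+\psi\mid z\in X,\ \phi\in\Phi_s(x,z),\
  \psi\in\Phi_t(z,y)\}$. All claims follow from the formula for a
  matrix product.

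  \emph{Inner iterations $v^\sharp$.} Put $Q=M_v^\omega$ and
  $B=B_v^\omega$, so that $M_{v^\sharp(m)}=Q^m$ has support $B$. Say
  that a loop $Y$ of $v$ lies \emph{between} $x$ and $y$ if $B(x,z)$
  and $B(z,y)$ for $z\in Y$. Such a loop exists iff $B(x,y)$, because in
  that case there are arbitrarily long $B$-paths from $x$ to $y$. It can
  be chosen to be a class iff $B^\sharp(x,y)$. Let
  $\Phi_{v^\sharp}(x,y)$ consist of the functions $-\ln\rho_{v,Y}$ for
  the loops $Y$ between $x$ and $y$. Then item~1 holds.

  For such a loop $Y$ and $z\in Y$, we have
  $Q^m(x,y)\ge Q(x,z)\,(Q|_Y)^{m-2}(z,z)\,Q(z,y)$. By Perron's theorem
  this is at least a positive constant times $\rho_{v,Y}(M)^m$. That
  gives one inequality of item~2 and the lower bound in item~3.
  Conversely, $Q^m(x,y)$ only depends on the restriction of $Q$ to the
  states on paths from $x$ to $y$. This restriction is block
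  triangular, and its spectral radius is the largest $\rho_{v,Y}(M)$
  over the loops between $x$ and $y$. Gelfand's formula gives the other
  inequality of item~2.

  \emph{Outer iterations $s^\sharp$.} By the product case, the claims
  hold for $s^\omega$. Write $U$, $\Phi$ and $c$ for its data, and put
  $P=M_{s(m)}^\omega$. We have to estimate $P^{m^2}$. Let
  $\Phi_{s^\sharp}(x,y)$ consist of all sums obtained as follows: choose
  a $U$-recurrent state $z$, simple paths from $x$ to $z$ and from $z$
  to $y$, and an element of $\Phi(x',y')$ for each edge $(x',y')$ of
  these paths. This set is non-empty iff $F_{s^\sharp}(x,y)$. It
  contains $0$ iff $U^*(x,z)$ and $U^*(z,y)$ for some recurrent $z$,
  that is, iff $U^\sharp(x,y)$. So item~1 holds.

  For the lower bound, fix $z$ and the two paths. For large $m$, a run
  from $z$ stays in the class of $z$ for $m^2$ steps with probability at
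  least $1-m^2ne^{-cm}\ge1/2$. From any state of that class it moves to
  $z$ with probability at least $c$. So $P^k(z,z)\ge c/2$ for all
  $k\le m^2$. Hence $P^{m^2}(x,y)$ is at least $c/2$ times the
  $P$-weights of the two paths. This gives one inequality of item~2 and
  the lower bound in item~3.

  For the upper bound, note that each step enters a recurrent state with
  probability at least $c$. Splitting runs at a visit to such a state,
  we get
  \[
    P^{m^2}(x,y)\le(1-c)^{m^2}+\sum_{z\text{ recurrent}}\
    \sum_{k\le m^2}P^k(x,z)\,P^{m^2-k}(z,y).
  \]
  The first term decays faster than any exponential in $m$. By
  \cref{lem:simple}, the second is at most a polynomial in $m$ times the
  largest product of the $P$-weights of simple paths from $x$ to a
  recurrent $z$ and from $z$ to $y$. This gives the other inequality of
  item~2.
\end{proof}

\subsection{Exposing a Leak}

\begin{definition}
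  An expression $t$ \emph{exposes a leak} if $U_t$ is idempotent and
  $F_t^*(r,r')$ holds for some $U_t$-recurrent states $r,r'$ in
  different classes.
\end{definition}

The following is the key step. If the errors of the inner iterations do
not cause a leak by themselves, then these iterations can be dropped,
and the leak survives at a smaller nesting depth.

\begin{propositionrep}
  \label{prop:expose}
  If $G$ is not leaktight, then some expression exposes a leak.
\end{propositionrep}

\begin{proof}
  Assume that no expression exposes a leak. We first make an
  observation.
  \begin{quote}
    $(*)$ Let $s$ be an expression such that $U=U_s$ is idempotent, and
    let $U'$ be idempotent with $U\subseteq U'\subseteq F_s$. Then every
    $U$-recurrent state is $U'$-recurrent, and $U'$ does not relate
    states from different classes of $U$.
  \end{quote}
  The second part is immediate from the assumption. For the first, let
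  $y$ be $U$-recurrent and $U'(y,z)$. Choose a $U$-recurrent $y'$ with
  $U(z,y')$. Then $F_s^*(y,y')$, so $y$ and $y'$ lie in the same class.
  Hence $U(z,y)$, and so $U'(z,y)$.

  Let $t^-$ be obtained from $t$ by replacing every inner iteration
  $v^\sharp$ by $v^\omega$. Then $B_{t^-}=B_t$, and if $t$ contains
  $\sharp$, then the nesting depth of $\sharp$ drops by one. We claim
  that
  \[
    U_t\subseteq U_{t^-}\subseteq F_t
  \]
  for all $t$, and argue by induction. Letters and products are clear.
  For an inner iteration $t=v^\sharp$ we have
  $U_t=(B_v^\omega)^\sharp\subseteq B_v^\omega=U_{t^-}=F_t$.

  For an outer iteration $t=s^\sharp$, put $U=U_s^\omega$,
  $U'=U_{s^-}^\omega$ and $F=F_s^\omega$. By induction,
  $U\subseteq U'\subseteq F$, so $(*)$ applies to $s^\omega$. It gives
  $U_t=U^\sharp\subseteq(U')^\sharp=U_{t^-}$. Next, let
  $(U')^\sharp(x,y)$, and choose a $U$-recurrent $z$ with $U(y,z)$. Then
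  $U'(y,z)$. Hence $U'(x,z)$ by transitivity, and $U'(z,y)$ because $y$
  is $U'$-recurrent. So $F(x,z)$ and $F(z,y)$, which shows $F_t(x,y)$.
  This proves the claim.

  Now choose $t$ of least nesting depth such that $(U_t,B_t)$ is a leak,
  with states $r,r'$ as in the definition. The expression $t$ contains
  $\sharp$, since otherwise $U_t=B_t$, which rules out a leak. Apply
  $(*)$ to $t^\omega$ and $U'=U_{t^-}^\omega$, noting that
  $U_{t^\omega}=U_t$. We find that $r$ and $r'$ are $U'$-recurrent and
  lie in different classes of $U'$. So the idempotent $(U',B_t)$ is a
  leak. It is denoted by $(t^-)^\omega$, contradicting the choice
  of~$t$.
\end{proof}

\subsection{Separating Two Weightings}

A run that escapes from a class might return to it before we look. The
next lemma deals with this by considering all classes at once.

\begin{lemmarep}
  \label{lem:escape}
  Let $P$ be a stochastic matrix, $C_1,\dots,C_j$ disjoint sets of
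  states, $J\ge0$ and $\varepsilon<1/2$. Suppose that
  $P^k(x,C_i)\ge1-\varepsilon$ for all $k\le J$, all $i$ and all
  $x\in C_i$. Then a run from $x\in C_i$ visits one of the other sets
  within $J$ steps with probability at most
  $\varepsilon/(1-\varepsilon)<1$.
\end{lemmarep}

\begin{proof}
  Let $h$ be this probability. By the Markov property at the first such
  visit, the run is at time $J$ in the set visited, and thus outside
  $C_i$, with conditional probability at least $1-\varepsilon$. So
  $h(1-\varepsilon)\le P^J(x,X\setminus C_i)\le\varepsilon$.
\end{proof}

\begin{theoremrep}
  \label{thm:unstable}
  If $G$ is not leaktight, then for every $M\in\W(G)$ we have
  $D(M,M')\ge1/2$ for almost all $M'\in\W(G)$.
\end{theoremrep}

\begin{proof}
  By \cref{prop:expose}, some expression $t$ exposes a leak. Classes and
  recurrence will refer to $U_t$. Let $\lambda(M)$ be the least sum of
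  $\ell_t^M$ along a simple path that joins recurrent states in
  different classes. At least one such path lies in $F_t$, and none lies
  in $U_t$. By \cref{prop:rates}, $\lambda$ is therefore the minimum of
  a finite non-empty set of rate functions. By \cref{lem:level},
  $\lambda(M')\ne\lambda(M)$ for almost all $M'$. It suffices to show
  that this implies $D(M,M')\ge1/2$.

  As $D$ is symmetric, we may assume $\lambda(M)<b<\lambda(M')$ for some
  $b$. Put $J=\lceil e^{bm}\rceil$, $P=M_{t(m)}$ and $P'=M'_{t(m)}$. Let
  $c$ be a constant from \cref{prop:rates} that works for both
  weightings. All limits are taken as $m\to\infty$.

  \emph{Step 1: $P'$ keeps its classes up to time $J$.} We show that
  $(P')^k(x,C)\to1$ for every class $C$ and $x\in C$, uniformly in
  $k\le J$.

  Let $\tau_k$ be the probability that the run from $x$ is in a
  non-recurrent state at time $k$. Then $\tau_0=0$ and
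  $\tau_{k+1}\le(1-c)\tau_k+ne^{-cm}$. Hence $\tau_k\le ne^{-cm}/c$ for
  all $k$.

  For $x'\in C$, let $g(x')$ be the probability that the first recurrent
  state visited after time $0$ by a run from $x'$ lies outside $C$. Then
  \[
    g(x')\le(1-c)^{m^2}+\sum_{k\le m^2}\
    \sum_{y\text{ recurrent},\ y\notin C}(P')^k(x',y)
    \le e^{-m(\lambda(M')-o(1))}
  \]
  by \cref{lem:simple,prop:rates}. A run from $x$ that reaches another
  class by time $J$ must start such an excursion from $C$ at one of the
  times $0,\dots,J-1$. This has probability at most
  $J\max_{x'\in C}g(x')$, which tends to $0$ since $b<\lambda(M')$.

  \emph{Step 2: $P$ escapes before time $J$.} Take a simple path
  attaining $\lambda(M)$, starting at a state $r$ in a class $C$. Its
  $P$-weight is $e^{-m(\lambda(M)+o(1))}$. Every state has a
  $U_t$-successor that either equals $r$ or lies in a class other than
  $C$. So from every state, a class other than $C$ is visited within $n$
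  steps with probability at least $c\,e^{-m(\lambda(M)+o(1))}$. The
  probability that a run from $r$ makes no such visit within $J$ steps
  is thus at most
  \[
    \big(1-c\,e^{-m(\lambda(M)+o(1))}\big)^{\lfloor J/n\rfloor},
  \]
  which tends to $0$ since $\lambda(M)<b$.

  \emph{Step 3.} Suppose that $D(M,M')<\varepsilon<1/2$. The matrices
  $P^k$ and $(P')^k$ belong to the same word $t(m)^k$, so
  $\|P^k-(P')^k\|\le D(M,M')$. By Step~1, $P$ satisfies the hypothesis
  of \cref{lem:escape} for all large $m$. Its escape probabilities are
  then at most $\varepsilon/(1-\varepsilon)<1$, contradicting Step~2.
\end{proof}

\begin{propositionrep}
  \label{prop:no-partition}
  If $G$ is not leaktight and $M\in\W(G)$, then every finite partition
  of $\Sigma^*$ into regular languages has a block of diameter at least
  $1/2$.
\end{propositionrep}

\begin{proof}
  Suppose that all blocks have diameter less than some
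  $\varepsilon<1/2$. The blocks are recognized by a common finite
  monoid. So there is $\kappa\ge1$ such that for every word $u$, the
  words $u^{k\kappa}$ with $k\ge1$ all lie in one block.

  Let $(U_t,B_t)$ be a leak with states $r,r'$, and put
  $Q=M_{t(m)}^\kappa$. By item~3 of \cref{prop:rates}, $Q(x,C)\to1$ as
  $m\to\infty$, for every class $C$ of $U_t$ and $x\in C$. Also,
  $\|Q^k-Q\|$ is at most the largest diameter of a block, for all
  $k\ge1$. We may thus fix $m$ such that $Q$ satisfies the hypothesis of
  \cref{lem:escape} for every $J$. So a run from $r$ avoids all other
  classes forever with positive probability.

  On the other hand, the support of $Q$ is $B_t$. From every state there
  is a $B_t$-path to a class other than that of $r$: follow $U_t$ into a
  class, and if it is the class of $r$, continue via $r$ to $r'$. In a
  finite Markov chain, this means that such a class is visited almost
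  surely, a contradiction.
\end{proof}

\begin{remark}
  Each iterate $\be^k(0)$ is continuous in the transition
  probabilities. So if $G$ is not leaktight, then for every $M$ and $k$
  there are weightings $M'$ arbitrarily close to $M$ for which the
  $k$-th iterate on the disjoint union is almost $0$ between all
  corresponding states and for all payoffs, whereas $D(M,M')\ge1/2$. No
  stopping criterion in terms of $G$ and $p$, as in \cref{thm:witness},
  can work for these unions.
\end{remark}

\section{Case Studies}
\label{sec:examples}

\subsection{Workflow}

To analyse an automaton, we proceed as follows.
\begin{itemize}
\item Compute $\E$ from the transition graph and test it for leaks. This
  decides stability for all weightings at once.
\item For growing $N$, compute the lower bound $\be^N(0)$ and the upper
  bound $\alpha(S_N)$.
\item Stop when the two bounds are close enough at the pair of interest.
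\end{itemize}
Both bounds are sound for all automata. If there is no leak, the
procedure terminates, and it does not need to know the constants $H$
and~$\pi$.

\subsection{A Race Between Two Leaks}

The following gadget is familiar from the value~$1$
problem~\cite{GimbertOualhadj,FGKO}. It has one parameter $s\in(0,1)$.

\medskip

\noindent
\begin{tabular}{|l|l|}
  \hline
  \textbf{System:} states $x,y$ and a sink $z$ &
  \textbf{Leak:} $t=(a^\sharp b)(a^\sharp b)$ \\
  $a\colon\ x\mapsto s\cdot x+(1-s)\cdot y,\quad y\mapsto y$ &
  classes of $U_t$: $\{x\}$ and $\{z\}$ \\
  $b\colon\ x\mapsto z,\quad y\mapsto x$ &
  $B_t(x,z)$ holds \\ \hline
\end{tabular}

\medskip

The word $(a^mb)^k$ leads from $x$ back to $x$ with probability
$(1-s^m)^k$. For $s<\sigma<s'$ and $k=\lceil\sigma^{-m}\rceil$, this
tends to $1$ for the parameter $s$ and to $0$ for $s'$. So any two
different weightings have $D(M,M')=1$.

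Rounding fails as well. Take two copies with the same parameter, and
payoff $1$ on $z$ and $0$ elsewhere. The two copies of $x$ have
distance~$0$. Now evaluate $(a^mb)^N$ for large $m$, rounding up in the
first copy and down in the second. Each round raises the value of $x$
by at least $1/N$ in the first copy, until it reaches $1$, and leaves it
at $0$ in the second. So $\alpha(S_N)$ gives only the trivial bound~$1$,
for every $N$.

\subsection{A Stable Variant}

We add a second sink, which the letter $b$ feeds at a constant rate.

\medskip

\noindent
\begin{tabular}{|l|l|}
  \hline
  \textbf{System:} states $x,y$ and sinks $z,z'$ &
  \textbf{Recurrent states} of an idempotent $U_t$: \\
  $a\colon\ x\mapsto s\cdot x+(1-s)\cdot y,\quad y\mapsto y$ &
  $z,z'$ if $b$ occurs in $t$ \\
  $b\colon\ x\mapsto z,\quad y\mapsto\frac12\cdot x+\frac12\cdot z'$ &
  $y,z,z'$ otherwise \\ \hline
\end{tabular}

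\medskip

If $b$ occurs in $t$, then by induction every state has a sink as a
$U_t$-successor, which gives the first line on the right. In both
cases, the only $B_t$-successor of a recurrent state is the state
itself. So the graph is leaktight, although the automaton is not
ergodic and has exponentially many runs from $x$ to $x$ on
$(aab)^k$.

Stability can also be seen directly. For parameters $s<s'$, the
matrices of $a^m$ differ by $(s')^m-s^m\le(s'-s)/(1-s')$, and only in
the row of $x$. Each $b$ at least halves the mass outside the sinks.
Summing over the maximal blocks of $a$'s in a word gives
$D(M,M')\le2(s'-s)/(1-s')$.

\section{Conclusion}
\label{sec:conclusion}

\noindent\emph{Related work.} The trace distance, its logic and its
fixpoint equation are taken from Beohar et al.~\cite{BGKMFSW}, who build
on generalized determinization~\cite{SBBR}. D'Angelo et
al.~\cite{DAngelo} prove soundness of up-to techniques for such
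equations and exhibit finite witnesses in examples. Their witnesses
live on the side of the behaviour function and ours on the side of the
logic function. What \cref{thm:witness} adds is a guarantee that
witnesses exist. Grid-based bounds are a classical tool for partially
observable systems~\cite{Lovejoy}, where convergence usually rests on
discounting. We round predicates rather than distributions, and use no
discounting.

The closest earlier work is that of Fijalkow et al.~\cite{FGKO}. The
extended Markov monoid, the notion of leak, the use of Simon's trees and
the lower bound of \cref{lem:lower} are theirs, and they use them to
decide the value~$1$ problem. Realizing expressions by words with
polynomial exponents follows Fijalkow~\cite{Fijalkow}, and tracking
exponential rates along paths is in the tradition of Freidlin and
Wentzell~\cite{FW}. The error estimates of \cref{sec:leaktight}, the
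exposure of leaks and the equivalences of \cref{thm:main} are, to our
knowledge, new.

Approximation algorithms were known for polynomially ambiguous
automata~\cite{Daviaud}, for these together with hierarchical and
eventually weakly ergodic automata via approximation by regular
languages~\cite{CSV}, and for the long-run value of ergodic
automata~\cite{CLSZ}. \cref{thm:main} identifies the exact reach of
approximation by regular languages, when it is required for all initial
states and payoffs. Rabin's theorem~\cite{Rabin} treats graphs in which
all transitions are present, and Paz~\cite{Paz} studies stability
through ergodicity. For the branching-time distance of labelled Markov
chains, continuity has recently been characterized by Fatmi et
al.~\cite{FKPB}.

\smallskip

\noindent\emph{Future work.} Our characterization concerns stability
for all initial states and payoffs. For one fixed initial state and
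payoff, leaktightness is sufficient but not necessary, as a leak may be
unobservable. We do not know whether that version is decidable.
Similarly, automata with leaks may well have good finite witnesses that
the grid construction misses. They cannot always have rational ones,
since the distance would then be approximable in general.

The constants $H$ and $\pi$ are large, and we have not determined the
complexity of approximation when the automaton is part of the input.
Finally, the proof of \cref{prop:rounding} uses little beyond
forgetting and the maximum principle. It would be interesting to
formulate it for other monads in the Eilenberg-Moore setting, in
particular for systems that combine probability with non-determinism.

\end{document}
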